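\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{RHproblem}[theorem]{RH problem}

\title[The Boussinesq equation on the half-line: a direct proof]
{A direct proof of the inverse scattering theorem for the Boussinesq equation on the half-line}
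\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Charlier's theorem that a solitonless solution of the Boussinesq equation on the half-line can be reconstructed from its initial and boundary values through a $3\times3$ Riemann--Hilbert problem. The solution of this problem is written down in all $36$ sectors at once by means of cross products. No Fredholm equations and no approximation of the data are needed. We also show that, unless the solution vanishes at the two corners of the domain, the normalization at infinity needs an explicit correction on the boundary.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{bous}
u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}
\end{equation}
goes back to Boussinesq's work on long water waves \cite{B}. Zakharov \cite{Z} found a third-order Lax pair for it, and Charlier and Lenells \cite{CLline} solved the inverse scattering problem on the line by means of a Riemann--Hilbert (RH) problem.

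In \cite{C}, Charlier considered \eqref{bous} in the half-strip
\[
\Sigma=\{0\le x<\infty,\ 0\le t\le T\},\qquad 0<T<\infty .
\]
His inverse scattering theorem \cite[Theorem 2.7]{C} expresses $u$ through the unique solution $M$ of a $3\times3$ RH problem, whose jumps are determined by the values of $u,u_t$ at $t=0$ and of $u,u_x,u_{xx},u_{xxx}$ at $x=0$. The proof follows Lenells's extension \cite{L} of the method of Fokas \cite{F}, as does the later treatment of the ``good'' Boussinesq equation in \cite{CLhalf}. In that proof, $M$ is defined by $36$ systems of Fredholm equations. For compactly supported data it is related to the Volterra eigenfunctions by solving algebraic systems; the support condition is then removed by a limit, and the zeros of the Fredholm determinants are shown to be harmless. For the Fredholm theory, the limit and the large $k$ asymptotics, the reader is referred to the analogous arguments of \cite{CLgood}.

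Our aim is to prove the theorem without these steps. We define $M$ by the explicit formula \eqref{Psidef}, whose denominators are exactly the functions that the absence of solitons keeps away from zero. The jumps then follow from vector identities, and the behavior at infinity from one a priori estimate. Apart from the Lax pair, only elementary facts on linear differential equations and analytic functions are used. There are two statements:
\begin{enumerate}[$-$]
\item Theorem \ref{main} is the inverse scattering theorem on all of $\Sigma$, with the contour and jump matrices of \cite{C}. Our normalization at infinity contains an explicit extra term $K$.
\item Proposition \ref{boundary} shows that $K$ is negligible in the interior of $\Sigma$, and on all of $\Sigma$ if $u(0,0)=u(0,T)=0$. Wherever $K$ is negligible, Theorem \ref{main} is the statement of \cite{C}. At the remaining boundary points the RH problem without $K$ has no solution, so that statement has to be corrected there.
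\end{enumerate}
The further properties of the reflection coefficients listed in \cite[Theorem 2.5]{C} are not needed, and we do not discuss them.

Several of our tools are classical. Building analytic eigenfunctions from products of adjoint ones goes back to Kaup \cite{K}; see also \cite{DTT}, and \cite{BDT} for a systematic use of wedge products. Formulas of this type appear in \cite{CLgood} and, for six sectors, in \cite[Lemma 4.6]{C}, as consequences of the Fredholm construction. The rule \eqref{taudef}, which attaches a corner of $\Sigma$ to each pair of indices, is that of \cite{L}. Triangular conditions at $x=0$ also define the Weyl solutions used by Yurko \cite{Y}. Dividing by a truncated formal solution is a standard device \cite{CoL}, and so is applying Liouville's theorem to a quotient of Wronskian matrices \cite{BDT}. What we add is the single formula \eqref{Psidef}, the derivation of the whole theorem from it, and the boundary correction.

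\section{Main results}

\subsection{The direct problem}
Throughout, $u$ is a \emph{Schwartz class solution} in the sense of \cite{C}: it is a smooth real solution of \eqref{bous} on $\Sigma$, the function $u_t(\cdot,0)$ is of Schwartz class on $[0,\infty)$, and $(1+x)^n\partial_x^mu$ is bounded on $\Sigma$ for all $m,n\ge0$. We put $v=\int_{+\infty}^xu_t\,dx'$.

Let $\omega=e^{2\pi\ii/3}$, and let $\cQ$ be the set of sixth roots of unity. For $k\ne0$ and $j=1,2,3$, set
\[
l_j=\ii\,\frac{\omega^jk+(\omega^jk)^{-1}}{2\sqrt3},\qquad
z_j=\ii\,\frac{(\omega^jk)^2+(\omega^jk)^{-2}}{4\sqrt3},\qquad
\theta_j=xl_j+tz_j ,
\]
and let $\cL,\cZ,\Theta$ be the diagonal matrices with these entries. Let $P(k)$ be the matrix with columns $(1,l_j,l_j^2)^\top$, where $\top$ denotes transposition; it is invertible for $k\notin\cQ$. Define $\sU=P^{-1}U_0P$ and $\sV=P^{-1}V_0P$, where
\[
U_0=\begin{pmatrix}0&0&0\\0&0&0\\-\frac{u_x}4-\frac{\ii v}{4\sqrt3}&-\frac u2&0\end{pmatrix},\qquad
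V_0=\begin{pmatrix}-\frac{\ii u}{\sqrt3}&0&0\\[2pt]
-\frac{\ii u_x}{4\sqrt3}-\frac v4&\frac{\ii u}{2\sqrt3}&0\\[2pt]
-\frac{\ii u_{xx}}{4\sqrt3}-\frac{v_x}4&\frac{\ii u_x}{4\sqrt3}-\frac v4&\frac{\ii u}{2\sqrt3}\end{pmatrix}.
\]
Writing $e^{\hat X}Y=e^XYe^{-X}$, consider the Volterra equations
\begin{align}
\mu_1(0,t,k)&=I-\int_t^Te^{(t-t')\hat\cZ}(\sV\mu_1)(0,t',k)\,dt',\notag\\
\mu_3(x,t,k)&=I-\int_x^\infty e^{(x-x')\hat\cL}(\sU\mu_3)(x',t,k)\,dx',\label{mu3}\\
\mu_3^A(x,t,k)&=I+\int_x^\infty e^{(x'-x)\hat\cL}(\sU^\top\mu_3^A)(x',t,k)\,dx'.\label{mu3A}
\end{align}
By Lemma \ref{jost}, the $j$th columns of $\mu_3$ and $\mu_3^A$ exist on $\Omega_j\setminus\cQ$ and $\Omega_j^*\setminus\cQ$ respectively, where
\[
\Omega_j=\{k\ne0:\re l_j=\min_m\re l_m\},\qquad
\Omega_j^*=\{k\ne0:\re l_j=\max_m\re l_m\}.
\]
Let $S,s,s^A$ be the values of $\mu_1,\mu_3,\mu_3^A$ at $x=t=0$, and let $S^A=(S^{-1})^\top$. In view of \eqref{system} below, these matrices depend only on the initial and boundary values of $u$.

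We label the spectral functions by superscripts $\sigma,\tau\in\{0,T\}$. For $j=1,2$, put
\begin{align*}
p_j^0&=s_{1j},& d_j^{00}&=s^A_{1j},& d_j^{0T}&=s^A_{1j}S^A_{33}-s^A_{3j}S^A_{13},\\
p_j^T&=(S^{-1}s)_{1j},& d_j^{TT}&=(S^\top s^A)_{1j},& d_j^{T0}&=s^A_{1j}S^A_{22}-s^A_{2j}S^A_{12}.
\end{align*}
The nine reflection coefficients are
\begin{gather*}
r_1^\tau=p_2^\tau/p_1^\tau\quad\text{on }\Omega_1\cap\Omega_2,\qquad
r_2^{\sigma\tau}=d_2^{\sigma\tau}/d_1^{\sigma\tau}\quad\text{on }\Omega_1^*\cap\Omega_2^*,\\
R_1=\frac{s^A_{23}S^A_{31}-s^A_{33}S^A_{21}}{p_1^0\,p_1^T}\quad\text{on }\Omega_1\cap\Omega_3^*,\\
R_2=\frac{S^A_{12}\,s_{33}}{d_1^{00}\,d_1^{T0}},\qquad
\tilde R_2=\frac{S_{21}\,(S^{-1}s)_{33}}{d_1^{TT}\,d_1^{0T}}\quad\text{on }\Omega_3\cap\Omega_1^*,
\end{gather*}
the points of $\cQ$ being omitted. The functions $r_1^0,r_1^T,r_2^{00},r_2^{TT},r_2^{0T},r_2^{T0}$ are called $r_1,\tilde r_1,r_2,\tilde r_2,\hat r_2,\check r_2$ in \cite{C}.

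\begin{assumption}[Absence of solitons]\label{nosol}
For all $\sigma,\tau\in\{0,T\}$, the function $p_1^\tau$ has no zero in $\Omega_1\setminus\cQ$, and $d_1^{\sigma\tau}$ has no zero in $\Omega_1^*\setminus\cQ$.
\end{assumption}

\begin{assumption}[Generic behavior at $k=\pm1$]\label{generic}
For $(k_\star,\tau)=(1,T)$ and $(k_\star,\tau)=(-1,0)$, the functions $(k-k_\star)p_1^\tau(k)$ and $(k-k_\star)d_1^{\tau\tau}(k)$ have nonzero limits as $k\to k_\star$.
\end{assumption}

Assumption \ref{nosol} is equivalent to \cite[Assumption 2.2]{C}, because $k\mapsto1/(\omega^2k)$ exchanges $l_2$ and $l_3$, preserves $p_1^\tau$, and turns $d_1^{\sigma\tau}$ into $d_1^{\tau\sigma}$ (see Lemma \ref{pairings}). Assumption \ref{generic} consists of four of the conditions in \cite[Assumption 2.4]{C}.

\subsection{The inverse problem}
The six points
\[
k_{12}=k,\quad k_{23}=\omega k,\quad k_{31}=\omega^2k,\quad
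k_{21}=\tfrac1k,\quad k_{32}=\tfrac1{\omega k},\quad k_{13}=\tfrac1{\omega^2k}
\]
satisfy $l_1(k_{ij})=l_i(k)$ and $l_2(k_{ij})=l_j(k)$. If $k_{ij}=\varrho e^{\ii\alpha}$, then
\begin{equation}\label{re}
\re(l_i-l_j)=-\tfrac12(\varrho-\varrho^{-1})\cos\alpha,\qquad
\re(z_i-z_j)=\tfrac14(\varrho^2-\varrho^{-2})\cos2\alpha .
\end{equation}
The contour $\Gamma$ is the closure of the set on which one of these real parts vanishes. It consists of the unit circle and $18$ rays, which we number counterclockwise: rays $3m+1$, $3m+2$, $3m+3$ have arguments $90^\circ,105^\circ,135^\circ$ plus $60^\circ m$. The parts of the $n$th ray inside and outside the circle are $\Gamma_{n'}$ and $\Gamma_{n''}$. Between rays $n$ and $n+1$ lie an arc $\Gamma_n$, an inner sector $E_n$ and an outer sector $D_n$. The set of self-intersections of $\Gamma$ is $\Gamma_\star$.

To each sector we attach its \emph{ordering} $(a,b,c)$, defined by $\re l_a<\re l_b<\re l_c$, and three \emph{times}
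\begin{equation}\label{taudef}
\tau_{ij}=\tau_{ji}=\begin{cases}0&\text{if }\re(l_i-l_j)\re(z_i-z_j)>0,\\ T&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{re}, the sectors $D_n$ and $E_n$ have the same times and opposite orderings. We shall need the following values.
\begin{equation}\label{table}
\begin{array}{c|cccccccccc}
n&1&2&3&5&9&10&11&12&14&18\\\hline
abc\text{ in }D_n&321&321&321&231&213&123&123&123&132&312\\
\tau_{12}&T&T&0&0&T&0&0&T&T&0\\
\tau_{13}&T&T&T&0&0&0&0&0&T&T\\
\tau_{23}&0&T&T&0&T&T&0&0&T&0
\end{array}
\end{equation}
The rays are oriented outward, so their $+$ (left) side is $D_n$ or $E_n$. On an arc, the $+$ side is the sector whose ordering is an even permutation.

The jump matrix is $J=e^{\hat\Theta}\tilde J$, with $\tilde J(k)$ as follows; $e_{ij}$ are the matrix units. On an arc whose $+$ side has ordering $(a,b,c)$,
\begin{equation}\label{Jarc}
\begin{gathered}
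\tilde J=W_{cba}^{-1}W_{abc},\qquad\text{where}\\
W_{abc}=I-r_1^{\tau_{ab}}(k_{ab})e_{ab}+r_2^{\tau_{ca}\tau_{cb}}(k_{ca})e_{ac}+r_2^{\tau_{cb}\tau_{ca}}(k_{cb})e_{bc}.
\end{gathered}
\end{equation}
On six of the straight pieces, with $\rho=R_1(k_{31})$ and $\rho'=R_1(k_{32})$,
\begin{gather}
\tilde J_{12''}=I+R_1e_{12},\quad \tilde J_{3'}=I-R_1e_{12},\quad
\tilde J_{12'}=I-R_2e_{21},\quad \tilde J_{3''}=I-\tilde R_2e_{21},\label{JR}\\
\tilde J_{10''}=\big(I+r_1^T(\tfrac1k)e_{21}\big)\big(I-r_1^0(k)e_{12}\big),\label{J10}\\
\tilde J_{1''}=\begin{pmatrix}1&r_2^{00}(\frac1k)&0\\0&1&0\\\rho&0&1\end{pmatrix}^{-1}
\begin{pmatrix}1&0&0\\r_2^{TT}(k)&1&0\\\rho+\rho'r_2^{TT}(k)&0&1\end{pmatrix}.\label{J1}
\end{gather}
Every other straight piece is the image of one of these under the group generated by $k\mapsto\omega k$ and $k\mapsto1/k$. There $\tilde J$ is determined by
\begin{equation}\label{Jsym}
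\tilde J(k)=\mathcal A\tilde J(\omega k)\mathcal A^{-1}=\mathcal B\tilde J(1/k)^{-1}\mathcal B,
\end{equation}
where $\mathcal A=e_{21}+e_{32}+e_{13}$ and $\mathcal B=e_{12}+e_{21}+e_{33}$.

\begin{remark}
This is the jump matrix tabulated in \cite[Section 2.2]{C}, in factorized form. For example, if $W_{123}=I-x_1e_{12}+x_2e_{13}+x_3e_{23}$ and $W_{321}=I-y_1e_{32}+y_2e_{31}+y_3e_{21}$, then
\[
W_{321}^{-1}W_{123}=\begin{pmatrix}1&-x_1&x_2\\-y_3&1+x_1y_3&x_3-x_2y_3\\
-y_2-y_1y_3&y_1+x_1(y_2+y_1y_3)&1+x_3y_1-x_2(y_2+y_1y_3)\end{pmatrix}.
\]
Inserting the times \eqref{table} gives the matrices $\tilde v_n$ of \cite{C} for $n=1,2,3,10,11,12$. The other arcs are rotations of these.
\end{remark}

Finally, for $i\ne j$ put $\beta_{ij}=2\omega^{i+j}/(\omega^j-\omega^i)$, and define a matrix $K(x,t,k)$ for $k\notin\Gamma$ by
\begin{equation}\label{Kdef}
K_{ij}=\begin{cases}\beta_{ij}\,u(0,\tau_{ij})\,e^{(l_i-l_j)x+(z_i-z_j)(t-\tau_{ij})}&\text{if }\re l_i<\re l_j,\\0&\text{otherwise.}\end{cases}
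\end{equation}
It is bounded by \eqref{taudef}, and it involves $u$ only through $u(0,0)$ and $u(0,T)$.

\begin{RHproblem}\label{RH}
Given $(x,t)\in\Sigma$, find a $3\times3$ matrix function $M(x,t,k)$ such that:
\begin{enumerate}[(a)]
\item $M$ is analytic for $k\in\C\setminus\Gamma$.
\item On $\Gamma\setminus(\Gamma_\star\cup\cQ)$, $M$ has continuous boundary values, and $M_+=M_-J$.
\item As $k\to\infty$, uniformly in $\arg k$,
\[
M=I+\frac{M^{(1)}}k+\frac{M^{(2)}-K}{k^2}+O(k^{-3}),
\]
where $M^{(1)},M^{(2)}$ do not depend on $k$ and $M^{(1)}_{12}=M^{(1)}_{13}=M^{(2)}_{12}+M^{(2)}_{21}=0$.
\item Let $(k_\star,\mathcal D)$ be $(1,D_{14})$ or $(-1,E_5)$, and let $\Delta=\diag(1,k-k_\star,1)$. As $k\to k_\star$ in $\overline{\mathcal D}$, the matrix $M\Delta^{-1}$ has an asymptotic expansion $\sum_{n\ge-1}C_n(k-k_\star)^n$ to all orders, and every column of $C_{-1}$ is a multiple of $(1,-1,0)^\top$.
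\item $M(x,t,k)=\mathcal AM(x,t,\omega k)\mathcal A^{-1}=\mathcal BM(x,t,1/k)\mathcal B$.
\item $M$ is bounded near every point of $\Gamma_\star$.
\end{enumerate}
\end{RHproblem}

With $K$ deleted from (c), this is \cite[RH problem 2.6]{C}; in (d) we have only collected the coefficients prescribed there into one matrix. Call $(x,t)\in\Sigma$ \emph{exceptional} if, for $\tau=0$ or $\tau=T$, we have $u(0,\tau)\ne0$ and $x(t-\tau)=0$. Exceptional points lie on the boundary of $\Sigma$.

\begin{theorem}[Inverse scattering]\label{main}
Let $u$ be a Schwartz class solution of \eqref{bous} satisfying Assumptions \ref{nosol} and \ref{generic}. For every $(x,t)\in\Sigma$, RH problem \ref{RH} has exactly one solution, and
\begin{equation}\label{recover}
u(x,t)=-\ii\sqrt3\,\frac{\partial}{\partial x}\lim_{k\to\infty}k\big(M_{33}(x,t,k)-1\big)
=\frac{1-\omega}2\lim_{k\to\infty}k^2M_{32}(x,t,k).
\end{equation}
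At exceptional points, the last limit is taken in the region $\re l_2<\re l_3$.
\end{theorem}

\begin{proposition}[The term $K$]\label{boundary}
Under the same hypotheses:
\begin{enumerate}[$(i)$]
\item If $(x,t)$ is not exceptional, then $K=O(e^{-\eta|k|})$ for some $\eta>0$, so deleting $K$ does not change RH problem \ref{RH}.
\item If $(x,t)$ is exceptional, then the problem with $K$ deleted has no solution.
\end{enumerate}
\end{proposition}

Thus Theorem \ref{main} contains \cite[Theorem 2.7]{C} at every point where the latter holds.

\subsection{Notation}
We write $e_j$ for the standard basis of $\C^3$ and $[X]_j$ for the $j$th column of $X$. The products $\cdot$ and $\times$ on $\C^3$ are bilinear. The letter $\epsilon$ denotes the sign of the permutation under discussion. The class $\cR$ consists of the smooth functions on $\Sigma$ all of whose partial derivatives are $O((1+x)^{-n})$ for every $n$, uniformly in $t$. A function analytic in a sector $\mathcal D$ is \emph{regular} at $k_0\in\overline{\mathcal D}\setminus\{0\}$ if it and all its derivatives extend continuously to a neighborhood of $k_0$ in $\overline{\mathcal D}$. It then has a Taylor expansion to all orders at $k_0$.

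\section{Spectral analysis}

\subsection{Preliminaries}
By \eqref{bous}, $u_{tt}$ and its $x$-derivatives decay rapidly, uniformly in $t$. By integration, the same is true of $u_t$ and $v$. Integrating \eqref{bous} from $+\infty$ gives
\begin{equation}\label{system}
u_t=v_x,\qquad v_t=u_x+(u^2)_x+u_{xxx},
\end{equation}
and hence $u,v\in\cR$. The system \eqref{system} is the compatibility condition of the Lax pair \cite{Z}
\begin{equation}\label{lax}
\psi_x=(\cL+\sU)\psi,\qquad \psi_t=(\cZ+\sV)\psi .
\end{equation}
A \emph{solution} will mean a vector solution of \eqref{lax} on $\Sigma$. An \emph{adjoint solution} satisfies $\phi_x=-(\cL+\sU)^\top\phi$ and $\phi_t=-(\cZ+\sV)^\top\phi$. The pairing $\phi\cdot\psi$ is independent of $(x,t)$. Since the coefficient matrices are traceless, the cross product of two adjoint solutions is a solution, and vice versa.

The $l_j$ are the roots of $l^3+\frac14l-\frac{k^3+k^{-3}}{24\ii\sqrt3}$. Therefore $A=P\cL P^{-1}$ is the companion matrix of this polynomial, and $P\cZ P^{-1}=-\ii\sqrt3(A^2+\frac16)$. In particular, the equations for $P\psi$ and $P^{-\top}\phi$ have coefficients analytic in $\C\setminus\{0\}$. Lagrange interpolation gives
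\begin{equation}\label{Pinv}
P^{-\top}e_j=\chi_j^{-1}\big(l_j^2+\tfrac14,\ l_j,\ 1\big)^\top,\qquad
\chi_j=3l_j^2+\tfrac14=\prod_{m\ne j}(l_j-l_m).
\end{equation}

\subsection{The eigenfunctions}
For $\tau\in\{0,T\}$, let $\phi_j^\tau$ be the adjoint solution that equals $e^{-\tau z_j}e_j$ at the corner $(0,\tau)$. By \eqref{Pinv}, $\chi_jP^{-\top}\phi_j^\tau$ is analytic in $\C\setminus\{0\}$. We also set
\[
f_j=e^{\theta_j}[\mu_3]_j\quad(k\in\Omega_j\setminus\cQ),\qquad
g_j=e^{-\theta_j}[\mu_3^A]_j\quad(k\in\Omega_j^*\setminus\cQ).
\]

\begin{lemma}[Jost solutions]\label{jost}
\leavevmode
\begin{enumerate}[$(a)$]
\item $f_j$ is well defined, and it is the only solution with $e^{-\theta_j}f_j\to e_j$ as $x\to\infty$. Likewise, $g_j$ is the only adjoint solution with $e^{\theta_j}g_j\to e_j$. Both limits are uniform in $t$.
\item $Pf_j$ and $\chi_jP^{-\top}g_j$ extend continuously to $\Omega_j$ and $\Omega_j^*$ respectively. In each sector contained in these sets, they are analytic, and regular at all nonzero boundary points.
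\item $g_i\cdot f_j=\delta_{ij}$ whenever both factors are defined. If $(i,j,m)$ is a permutation, then $f_i\times f_j=\epsilon g_m$ and $g_i\times g_j=\epsilon f_m$ whenever the left-hand sides are defined.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y=P[\mu_3]_j$, equation \eqref{mu3} reads $(I+\mathcal T)y=Pe_j$, where
\[
(\mathcal Ty)(x)=\int_x^\infty e^{(x'-x)(l_j-A)}U_0(x',t)\,y(x')\,dx'.
\]
For $k\in\Omega_j$, the spectrum of $l_j-A$ lies in the closed left half-plane. Schur's triangular form gives $|e^{\xi(l_j-A)}|\le C(1+\xi)^2$ for $\xi\ge0$, locally uniformly in $k\in\Omega_j$, including the points of $\cQ$. Duhamel's formula then bounds each $k$-derivative of this exponential by a polynomial in $\xi$. Since $U_0\in\cR$, the kernel of $\mathcal T$ and each of its derivatives in $(k,t)$ are dominated by integrable functions of $x'$. Thus $\|\mathcal T^n\|\le C^n/n!$ on bounded continuous functions, and $y=(I+\mathcal T)^{-1}Pe_j$ is smooth in $t$ and has the properties in $(b)$. The equation also shows that $y\to Pe_j$ and $y_t\to0$ as $x\to\infty$, uniformly in $t$.

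Let $k\notin\cQ$, so that $e^{\xi(l_j-A)}$ is bounded. If $\psi$ solves the $x$-equation and $w=e^{-\theta_j}P\psi\to0$, then variation of constants from $+\infty$ gives $(I+\mathcal T)w=0$, so $\psi=0$. This proves uniqueness. By compatibility it also applies to $\psi=\partial_tf_j-(\cZ+\sV)f_j$, so $f_j$ satisfies the $t$-equation.

The proof for $g_j$ is the same: by \eqref{mu3A}, the vector $\chi_jP^{-\top}[\mu_3^A]_j$ satisfies an equation of the same form, with kernel $-e^{(x'-x)(A^\top-l_j)}U_0^\top$ and right-hand side $(l_j^2+\frac14,l_j,1)^\top$.

For $(c)$, the constant $g_i\cdot f_j$ equals $e^{\theta_j-\theta_i}(\delta_{ij}+o(1))$ as $x\to\infty$, and $\re l_j\le\re l_i$. The other two identities follow from $(a)$ and $\theta_1+\theta_2+\theta_3=0$.
\end{proof}

Let $\pi$ be a permutation, let $\Pi e_j=e_{\pi(j)}$, and put $k_\pi=k_{\pi(1)\pi(2)}$. Then $P(k_\pi)=P(k)\Pi$, so replacing $k$ by $k_\pi$ conjugates \eqref{lax} by $\Pi$. By uniqueness,
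\begin{equation}\label{sym}
f_j(k_\pi)=\Pi^{-1}f_{\pi(j)}(k),\qquad g_j(k_\pi)=\Pi^{-1}g_{\pi(j)}(k),\qquad
\phi_j^\tau(k_\pi)=\Pi^{-1}\phi^\tau_{\pi(j)}(k).
\end{equation}
The points $k_\pi=\omega k$ and $k_\pi=1/k$ correspond to $\Pi=\mathcal A$ and $\Pi=\mathcal B$.

\subsection{The spectral functions}
Put $h_i^\tau=\phi_i^\tau/(\phi_i^\tau\cdot f_i)$, so that $h_i^\tau\cdot f_i=1$.

\begin{lemma}[Spectral functions as pairings]\label{pairings}
For every permutation $(i,j,m)$, and wherever the terms are defined,
\begin{gather*}
p_1^\tau(k_{ij})=\phi_i^\tau\cdot f_i,\qquad r_1^\tau(k_{ij})=h_i^\tau\cdot f_j,\qquad
R_1(k_{ij})=\epsilon\,h_i^0\cdot(g_m\times h_i^T),\\
d_1^{\sigma\tau}(k_{ij})=\epsilon\,g_i\cdot(\phi_j^\sigma\times\phi_m^\tau),\qquad
d_2^{\sigma\tau}(k_{ij})=\epsilon\,g_j\cdot(\phi_j^\sigma\times\phi_m^\tau).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{sym}, we may take $(i,j,m)=(1,2,3)$. The right-hand sides are independent of $(x,t)$, so we evaluate them at $(0,0)$. There
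\begin{equation}\label{origin}
f_j=[s]_j,\qquad g_j=[s^A]_j,\qquad \phi_j^0=e_j,\qquad \phi_j^T=[S^A]_j,\qquad \phi_2^T\times\phi_3^T=[S]_1 .
\end{equation}
The last two relations hold because $\mu_1(0,t,k)e^{t\cZ}$ is the fundamental matrix of the $t$-equation that equals $e^{T\cZ}$ at $t=T$, and has determinant $1$. Substituting \eqref{origin} gives the definitions in Section 2.1.
\end{proof}

\section{The function $M$}

In a sector with ordering $(a,b,c)$ of sign $\epsilon$, define $M=\Psi e^{-\Theta}$, where the columns of $\Psi$ are the solutions
\begin{equation}\label{Psidef}
\boxed{\;\Psi_a=f_a,\qquad
\Psi_b=\epsilon\,g_c\times h_a^{\tau_{ab}},\qquad
\Psi_c=\frac{\phi_a^{\tau_{ac}}\times\phi_b^{\tau_{bc}}}{g_c\cdot(\phi_a^{\tau_{ac}}\times\phi_b^{\tau_{bc}})}.\;}
\end{equation}

\begin{lemma}[Basic properties of $M$]\label{basic}
$M$ is analytic in each sector and continuous on its closure minus $\cQ\cup\{0\}$. It has the symmetries {\rm(e)}. Moreover,
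\begin{gather}
\Psi_a\times\Psi_b=\epsilon g_c,\qquad g_c\cdot\Psi_j=\delta_{cj},\qquad \det M=1,\label{alg}\\
M_{ij}(0,\tau_{ij},k)=0\quad\text{if }\re l_i<\re l_j.\label{corner}
\end{gather}
\end{lemma}

\begin{proof}
The closure of the sector, minus the origin, lies in $\Omega_a\cap\Omega_c^*$. By Lemma \ref{pairings}, the denominators in \eqref{Psidef} are $p_1^{\tau_{ab}}(k_{ab})$ and $\epsilon\,d_1^{\tau_{ca}\tau_{cb}}(k_{ca})$, which do not vanish by Assumption \ref{nosol}. So the first claim follows from Lemma \ref{jost}$(b)$, and the symmetries follow from \eqref{sym}. With $h=h_a^{\tau_{ab}}$, we have
\[
f_a\times(g_c\times h)=(f_a\cdot h)g_c-(f_a\cdot g_c)h=g_c .
\]
Together with $g_c\cdot\Psi_c=1$, this gives \eqref{alg}. Finally, $\phi_i^{\tau_{ij}}\cdot\Psi_j=0$ for $(i,j)=(a,b),(a,c),(b,c)$. Evaluating at $(0,\tau_{ij})$ gives \eqref{corner}.
\end{proof}

\begin{lemma}[Jump condition]\label{jump}
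$M$ satisfies {\rm(b)}.
\end{lemma}

\begin{proof}
We must show that $\Psi_+=\Psi_-\tilde J$. On the rays, $k\mapsto\omega k$ preserves the $\pm$ sides and $k\mapsto1/k$ exchanges them, so $\Psi_-^{-1}\Psi_+$ obeys \eqref{Jsym}. It therefore suffices to treat the circle and the six pieces in \eqref{JR}--\eqref{J1}. Orderings and times are read from \eqref{table}.

At a boundary point of a sector where $f_b$ is defined, $\epsilon g_c=f_a\times f_b$. Hence, by Lemma \ref{pairings},
\begin{equation}\label{colb}
\Psi_b=(f_a\times f_b)\times h_a^{\tau_{ab}}=f_b-r_1^{\tau_{ab}}(k_{ab})f_a .
\end{equation}
Similarly, if $\{j,m\}=\{a,b\}$ and $g_j$ is defined, then
\begin{equation}\label{colc}
g_j\cdot\Psi_c=r_2^{\tau_{cj}\tau_{cm}}(k_{cj}).
\end{equation}

\emph{The circle.} Here all $f_j$ and $g_j$ are defined, and they form dual bases. By \eqref{colb} and \eqref{colc}, $\Psi_+=(f_1,f_2,f_3)W_{abc}$ and $\Psi_-=(f_1,f_2,f_3)W_{cba}$. This is \eqref{Jarc}.

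\emph{The piece $\Gamma_{10''}$.} The column $\Psi_3$ is the same in $D_{10}$ and $D_9$. By \eqref{colb},
\[
\Psi_+=\big(f_1,\ f_2-r_1^0(k)f_1,\ \Psi_3\big),\qquad
\Psi_-=\big(f_1-r_1^T(\tfrac1k)f_2,\ f_2,\ \Psi_3\big),
\]
which gives \eqref{J10}.

\emph{The pieces $\Gamma_{12''}$ and $\Gamma_{3'}$.} The ordering is $(1,2,3)$ on both sides. From the $-$ side to the $+$ side only $\tau_{12}$ changes, from $0$ to $T$ and from $T$ to $0$ respectively. So only $\Psi_2$ jumps. By \eqref{alg}, $g_3\times h_1^T-g_3\times h_1^0$ is a multiple of $f_1$. Pairing with $h_1^0$ shows that the factor is $h_1^0\cdot(g_3\times h_1^T)=R_1$.

\emph{The pieces $\Gamma_{12'}$ and $\Gamma_{3''}$.} The ordering is $(3,2,1)$ on both sides. On the $-$ side all three times equal $\tau$, where $\tau=0$ and $\tau=T$ respectively. On the $+$ side, $\tau_{12}$ becomes $\sigma=T-\tau$. So only $\Psi_1$ jumps. The difference $\Psi_{1+}-\Psi_{1-}$ is annihilated by the independent vectors $g_1$ and $\phi_3^\tau$, and so it equals $\gamma\Psi_2$ for some $\gamma$, where $\Psi_2=h_3^\tau\times g_1$. Pairing with $\phi_2^\tau$, which annihilates $\Psi_{1-}$, we get
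\[
\gamma=-\frac{\phi_2^\sigma\cdot(\phi_2^\tau\times\phi_3^\tau)}{d_1^{\sigma\tau}}\;\frac{\phi_3^\tau\cdot f_3}{d_1^{\tau\tau}} .
\]
By \eqref{origin}, this is $-R_2$ for $\tau=0$ and $-\tilde R_2$ for $\tau=T$. This completes \eqref{JR}.

\emph{The piece $\Gamma_{1''}$.} Here $g_1\times g_2=f_3$. Since $h_3^0-h_3^T$ annihilates $f_3$, it is a combination of $g_1$ and $g_2$. Pairing with $g_2\times h_3^T$ and $g_1\times h_3^T$ and using Lemma \ref{pairings}, we find
\begin{equation}\label{hdiff}
h_3^0=h_3^T+\rho g_1+\rho'g_2 .
\end{equation}
Let $G$ be the matrix with rows $g_1,g_2,h_3^0$. On both sides $\Psi_3=f_3$, so $G\Psi_3=e_3$. On the side $D_1$, we have $\Psi_2=h_3^0\times g_1$ and $h_3^T\cdot\Psi_1=0$. By \eqref{colc} and \eqref{hdiff},
\[
G\Psi_{1+}=\big(1,\ r_2^{TT}(k),\ \rho+\rho'r_2^{TT}(k)\big)^\top,\qquad G\Psi_{2+}=e_2 .
\]
On the side $D_{18}$, we have $\Psi_1=g_2\times h_3^T$ and $h_3^0\cdot\Psi_2=0$, so
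\[
G\Psi_{1-}=(1,0,\rho)^\top,\qquad G\Psi_{2-}=\big(r_2^{00}(\tfrac1k),1,0\big)^\top .
\]
Thus $(G\Psi_-)^{-1}G\Psi_+$ is the matrix \eqref{J1}.
\end{proof}

\begin{lemma}[Asymptotics as $k\to\infty$]\label{infty}
$M$ satisfies {\rm(c)}, uniformly on $\Sigma$. The matrix $M^{(1)}$ is diagonal, and
\begin{equation}\label{coeffs}
M^{(1)}_{jj}=\frac{\ii\omega^{2j}}{\sqrt3}\int_{+\infty}^xu\,dx',\qquad
M^{(2)}_{ij}=\beta_{ij}u\quad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
The matrix $M$ is annihilated by the commuting operators
\[
\nabla_xG=G_x-[\cL,G]-\sU G,\qquad \nabla_tG=G_t-[\cZ,G]-\sV G .
\]

\emph{Step 1: an approximate solution.} Write $\cL=k\cL_{-1}+k^{-1}\cL_1$, where $\cL_{-1}=\frac{\ii}{2\sqrt3}\diag(\omega,\omega^2,1)$. By \eqref{Pinv}, $\sV=O(1)$ and $\sU=\sum_{m\ge1}\sU_mk^{-m}$, with $(\sU_1)_{ij}=\ii u\,\omega^{i+j}/\sqrt3$. For a formal series $G=\sum_{n\ge n_0}G_nk^{-n}$, the equation $\nabla_xG=0$ reads
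\[
[\cL_{-1},G_{n+1}]=\partial_xG_n-[\cL_1,G_{n-1}]-\sum_{m\ge1}\sU_mG_{n-m}.
\]
The off-diagonal part determines the off-diagonal entries of $G_{n+1}$. The diagonal part determines the $x$-derivative of the diagonal of $G_n$. Integrating from $+\infty$, we obtain a formal solution $\hat F=I+\sum_{n\ge1}F_nk^{-n}$ with $F_n\in\cR$. The matrix $F_1$ is diagonal, and $F_1,F_2$ have the entries \eqref{coeffs}.

A formal solution with \emph{all} coefficients in $\cR$ is zero, because its leading coefficient is diagonal and independent of $x$. This applies to $\nabla_t\hat F$, so $\nabla_t\hat F=0$ as well. As $\cL=O(k)$ and $\cZ=O(k^2)$, the truncation $F=I+\sum_{n=1}^4F_nk^{-n}$ satisfies
\[
|\nabla_xF|+|\nabla_tF|\le C|k|^{-3}(1+x)^{-2}
\]
for large $k$. Consequently $Y=F^{-1}M$ obeys
\begin{equation}\label{Yeq}
\big|Y_x-[\cL,Y]\big|+\big|Y_t-[\cZ,Y]\big|\le C|k|^{-3}(1+x)^{-2}\,|Y| .
\end{equation}

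\emph{Step 2: large $x$.} Fix a large $k\notin\Gamma$, and let $x\to\infty$. Uniformly in $t$, we have $[M]_a\to e_a$, $\hat g:=e^{\theta_c}g_c\to e_c$, and $F\to I$. By \eqref{alg},
\[
\hat g\cdot[M]_j=\delta_{cj},\qquad M_{aa}M_{bb}-M_{ba}M_{ab}=\hat g\cdot e_c .
\]
Hence $M_{ij}=\delta_{ij}+o(1+|M|)$ whenever $\re l_i\ge\re l_j$, and the same holds for $Y$. So for all sufficiently large $X$, these entries satisfy
\[
|Y_{ij}(X,t)-\delta_{ij}|\le|k|^{-3}\nu,\qquad\text{where }\nu=1+\max_{[0,X]\times[0,T]}|Y| .
\]

\emph{Step 3: the estimate.} The implied constants below do not depend on $k$ or $X$. Let $x\le X$. If $\re l_i\ge\re l_j$, integrate the $(i,j)$ entry in \eqref{Yeq} from $(X,t)$ to $(x,t)$. Otherwise integrate it from $(0,\tau_{ij})$ to $(0,t)$ and on to $(x,t)$. By \eqref{taudef}, all the exponential factors that arise have modulus at most $1$. We obtain
\begin{equation}\label{Yest}
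Y_{ij}=O(k^{-3}\nu)+\begin{cases}\delta_{ij}&\text{if }\re l_i\ge\re l_j,\\
e^{(l_i-l_j)x+(z_i-z_j)(t-\tau_{ij})}\,Y_{ij}(0,\tau_{ij})&\text{if }\re l_i<\re l_j.\end{cases}
\end{equation}
In the second case, \eqref{corner} says that
\begin{equation}\label{Ycorner}
F_{ii}Y_{ij}=-\sum_{m\ne i}F_{im}Y_{mj}\quad\text{at }(0,\tau_{ij}),
\end{equation}
and $F_{im}=\beta_{im}u\,k^{-2}+O(k^{-3})$ for $m\ne i$. Thus $Y=I+O(k^{-2}\nu)$. For large $k$ this forces $\nu\le C$, and so $Y=I+O(k^{-2})$. Returning to \eqref{Ycorner}, we get $Y_{ij}(0,\tau_{ij})=-\beta_{ij}u(0,\tau_{ij})k^{-2}+O(k^{-3})$. Now \eqref{Yest} becomes $Y=I-Kk^{-2}+O(k^{-3})$.

Since $X$ is arbitrarily large, $M=FY$ has the expansion in (c) on all of $\Sigma$, with $M^{(1)}=F_1$ and $M^{(2)}=F_2$. Finally, $\beta_{12}+\beta_{21}=0$.
\end{proof}

\begin{lemma}[Asymptotics as $k\to\pm1$]\label{one}
$M$ satisfies {\rm(d)}.
\end{lemma}

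\begin{proof}
In $D_{14}$ and $E_5$ the ordering is $(1,3,2)$, and the three times have a common value $\tau$, equal to $T$ and $0$ respectively. Put $\delta=k-k_\star$. At $k_\star$, the functions $\chi_1,\chi_2,\det P$ have simple zeros and $\chi_3\ne0$. By Section 3.2, the vectors
\[
Pf_1,\qquad \delta P^{-\top}g_2,\qquad \delta P^{-\top}\phi_1^\tau,\qquad P^{-\top}\phi_3^\tau
\]
are regular at $k_\star$. The identity $P(X\times Y)=\det P\,(P^{-\top}X\times P^{-\top}Y)$ shows that $\delta P(g_2\times\phi_1^\tau)$ and $P(\phi_1^\tau\times\phi_3^\tau)$ are regular too. So are the scalars
\[
\delta\,\phi_1^\tau\cdot f_1=\delta\,p_1^\tau(k),\qquad
\delta\,g_2\cdot(\phi_1^\tau\times\phi_3^\tau)=-\delta\,d_1^{\tau\tau}(1/k),
\]
and these are nonzero at $k_\star$ by Assumption \ref{generic}. It follows from \eqref{Psidef} that $P\Psi_1$, $\delta^{-1}P\Psi_2$ and $P\Psi_3$ are regular; that is, $PM\Delta^{-1}$ is regular. Now $P^{-1}$ has a simple pole at $k_\star$, and the columns of its residue lie in $\ker P(k_\star)=\C(1,-1,0)^\top$. This gives (d).
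\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{basic}--\ref{one} give (a)--(e). Property (f) holds on the circle by Lemma \ref{basic}, and at $k=0$ by (c) and (e). Uniqueness is proved in Appendix \ref{appunique}. The formulas \eqref{recover} follow from \eqref{coeffs} and $\beta_{32}=2/(1-\omega)$. Indeed, $K_{32}=0$ where $\re l_2<\re l_3$, and $K\to0$ at nonexceptional points by Proposition \ref{boundary}$(i)$.
\end{proof}

\appendix

\section{Uniqueness for RH problem \ref{RH}}\label{appunique}

Let $M$ be the solution constructed above and let $N$ be any solution. Put $H=PN(PM)^{-1}$. By (a), (b), (f) and $\det M=1$, the function $H$ extends analytically to $\C\setminus(\cQ\cup\{0\})$. By (e) and $P(k_\pi)=P(k)\Pi$,
\begin{equation}\label{Hsym}
H(k)=H(\omega k)=H(1/k).
\end{equation}
By (d), both $PN\Delta^{-1}$ and $PM\Delta^{-1}$ are bounded as $k\to k_\star$ in $\overline{\mathcal D}$. The determinant of the latter is $\det P/(k-k_\star)$, which has a nonzero limit. So $H$ is bounded there, and by \eqref{Hsym} all its singularities in $\cQ$ are removable.

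As $k\to\infty$, we have $NM^{-1}=I+O(k^{-1})$, and $\diag(1,k,k^2)^{-1}P$ tends to an invertible matrix. Hence $H_{ij}-\delta_{ij}=O(k^{i-j-1})$, and in particular $H=O(k)$. By \eqref{Hsym}, the Laurent series of $H$ contains only powers of $k^3$ and is invariant under $k\mapsto1/k$. Therefore $H$ is constant, and $H=I+\gamma_1e_{21}+\gamma_2e_{32}+\gamma_3e_{31}$. By \eqref{Pinv},
\[
(NM^{-1}-I)_{ij}=\frac{\gamma_1l_i+\gamma_2l_j+\gamma_3}{\chi_i},\qquad \frac1{\chi_i}=-\frac{4\omega^i}{k^2}+O(k^{-3}).
\]
The coefficient of $k^{-1}$ on the left is $N^{(1)}-M^{(1)}$. Its $(1,2)$ and $(1,3)$ entries vanish by (c), so $\gamma_1\omega+\gamma_2\omega^2=\gamma_1\omega+\gamma_2=0$. Thus $\gamma_1=\gamma_2=0$ and $N^{(1)}=M^{(1)}$. The term $K$ cancels in $N-M$, so the next order gives $N^{(2)}_{ij}-M^{(2)}_{ij}=-4\omega^i\gamma_3$. Adding the $(1,2)$ and $(2,1)$ entries and using (c), we find $4\gamma_3=0$. Hence $N=M$.\qed

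\section{Proof of Proposition \ref{boundary}}

$(i)$ Since $\cos\alpha$ and $\cos2\alpha$ have no common zero, \eqref{re} gives a constant $\eta_0>0$ such that $|\re(l_i-l_j)|+|\re(z_i-z_j)|\ge\eta_0|k|$ for $i\ne j$ and $|k|\ge2$. By \eqref{taudef} and \eqref{Kdef},
\[
|K_{ij}|\le C\,|u(0,\tau_{ij})|\exp\big(-\eta_0|k|\min\{x,|t-\tau_{ij}|\}\big).
\]
This is exponentially small unless $(x,t)$ is exceptional.

$(ii)$ Suppose that some function satisfies (b), and (c) with $K$ deleted. Then $J=I+O(k^{-3})$ as $k\to\infty$ along the rays. On the other hand, Lemmas \ref{jump} and \ref{infty} give
\[
J=M_-^{-1}M_+=I-(K_+-K_-)k^{-2}+O(k^{-3}).
\]
Hence $K_+-K_-\to0$ along every ray.

On $\Gamma_{10''}$, the difference $l_1-l_2$ is imaginary. By \eqref{table}, the $(1,2)$ entry of $K_+-K_-$ has modulus $|\beta_{12}u(0,0)|$ if $t=0$, and the $(2,1)$ entry has modulus $|\beta_{21}u(0,T)|$ if $t=T$. On $\Gamma_{12''}$, the difference $z_1-z_2$ is imaginary and tends to infinity. If $x=0$, the $(1,2)$ entry there has modulus
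\[
|\beta_{12}|\,\big|u(0,T)e^{-T(z_1-z_2)}-u(0,0)\big|,
\]
which tends to zero only if $u(0,0)=u(0,T)=0$. So $(x,t)$ is not exceptional.\qed

\end{document}
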